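\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremmain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\lb}{\lambda}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1} \emph{#2}.}

\begin{document}

\title[Stable blow-up for the Prandtl equation on the axis]{On the stable blow-up for the Prandtl equation on the axis: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prandtl's equations, blow-up, stability, maximum principle}

\begin{abstract}
On their symmetry axis, odd solutions of the two dimensional unsteady Prandtl system are governed by a nonlocal heat equation on the half-line. Collot, Ghoul, Ibrahim and Masmoudi proved that this equation has a stable blow-up, with a $\cos^2$ profile whose support fills the half-line in finite time. We give a short proof of their theorem, with smaller error terms. A weighted second logarithmic derivative of the solution, which is constant on the profile, satisfies a Riccati type equation. The maximum principle controls it up to the blow-up time, and the profile is then obtained by integrating an ordinary differential equation in space.
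\end{abstract}

\maketitle

\section{Introduction}

When the outer flow vanishes, the unsteady Prandtl system in the half-plane $y>0$ reads
\begin{equation}\label{eq:2D}
u_t+uu_x+vu_y=u_{yy},\qquad u_x+v_y=0,\qquad u|_{y=0}=v|_{y=0}=0,\qquad u|_{y\to\infty}=0 .
\end{equation}
If $u$ is odd in $x$, the compression rate on the axis, $\xi(t,y)=-u_x(t,0,y)$, evolves on its own:
\begin{equation}\label{eq:1D}
\left\{\begin{array}{l}
\xi_t+v\xi_y-\xi_{yy}=\xi^2,\qquad v(t,y)=\int_0^y\xi(t,z)\,dz,\\[3pt]
\xi(t,0)=0,\qquad \xi(0,y)=\xi_0(y).
\end{array}\right.
\end{equation}
This paper is about the blow-up of solutions to \eqref{eq:1D}.

\subsection{On singularity formation for the equation on the axis}

Singularities of the Prandtl system have been associated with boundary layer separation since the computations of van Dommelen and Shen \cite{VS}. E and Engquist \cite{EE} showed that solutions of \eqref{eq:1D} can blow up, and Kukavica, Vicol and Wang \cite{KVW} treated nontrivial outer flows. These proofs do not describe the singularity. The description is due to Collot, Ghoul, Ibrahim and Masmoudi \cite{CGIM}, who found a stable blow-up with the profile
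\[
G(Z)=\cos^2(Z/2)\,\mathbf 1_{|Z|\le\pi}.
\]
Their proof modulates three parameters and treats three zones separately. It uses a spectral gap in a Gaussian space near the maximum, energy estimates with a singular time-dependent weight on the rest of the support, and an iteration of local estimates near the wall. We know of no other proof. Renormalisation and weighted estimates for a remainder are also the basis of later work on related equations \cite{CIL,CIQ,HNW}.

The same profile had been obtained by Galaktionov and V\'azquez \cite{GV} for a free boundary version of \eqref{eq:1D}. They rely on maximum principles, and in this respect theirs is the work closest to ours. As explained in \cite{CGIM}, their argument needs special assumptions and does not appear to cover \eqref{eq:1D}. For the inviscid Prandtl system, singularities are analysed along characteristics in \cite{CGM}.

\subsection{The result}

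We prove the stable blow-up theorem \cite[Theorem 1]{CGIM} in the following form. Solutions with $L^1$ data are defined in Section \ref{sec:notation}.

\begin{theoremmain}[Stable blow-up]\label{th:main}
There is $\lb_0^*>0$ with the following property. Let $\lb_0\ge\lb_0^*$, and let $t_0>0$ be small enough depending on $\lb_0$. Then there is $\epsilon>0$ such that, whenever
\begin{equation}\label{eq:datum}
\xi_0(y)=\lb_0^2\,G\Big(\frac{y-\pi\lb_0}{\lb_0}\Big)+\tilde\xi_0(y),\qquad \|\tilde\xi_0\|_{L^1([0,\infty))}\le\epsilon,
\end{equation}
the solution of \eqref{eq:1D} blows up at a time $T\in(t_0,4\lb_0^{-2}]$. For $t\in[t_0,T)$ it attains its maximum at a single point $y^*(t)$. Define $\lb(t)>0$, $\mu(t)>0$ and $\tilde\xi$ by
\begin{equation}\label{eq:decomp}
\lb^2=\xi(t,y^*),\qquad \frac1{2\mu^2}=-\xi_{yy}(t,y^*),\qquad \xi=\lb^2G\Big(\frac{y-y^*}{\lb\mu}\Big)+\tilde\xi .
\end{equation}
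Then there is $\mu_\infty>0$ such that, on $[t_0,T)$ and with universal constants,
\begin{equation}\label{eq:param}
\lb=\frac1{\sqrt{T-t}}+O\big((T-t)^{3/2}\big),\quad \mu=\mu_\infty+O(T-t),\quad y^*=\frac{\pi\mu_\infty}{\sqrt{T-t}}+O\big(|\log(T-t)|\big),
\end{equation}
\begin{equation}\label{eq:rem}
\|\tilde\xi(t)\|_{L^\infty}\le C(T-t)^{-1/2}\le (T-t)^{-7/8}.
\end{equation}
For every $R>0$, the solution and all its derivatives are bounded on $[t_0,T)\times[0,R]$. The limit $\xi^*(y)=\lim_{t\uparrow T}\xi(t,y)$ exists for all $y\ge0$, and
\begin{equation}\label{eq:final}
\xi^*(y)=\frac{y^2}{4\mu_\infty^2}+O(y\log y)\qquad\text{as }y\to\infty .
\end{equation}
\end{theoremmain}

We add three comments.

\smallskip
\noindent{\it 1. Comparison with \cite{CGIM}.} Fixing one $t_0$ for each $\lb_0$ gives the statement of \cite{CGIM}, for the same class of data. There the error on $y^*$ is $O((T-t)^{-1/4})$, the remainder is bounded by $(T-t)^{-7/8}$, and \eqref{eq:final} is stated as an equivalence.

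\smallskip
\noindent{\it 2. On the time $t_0$.} The perturbation $\tilde\xi_0$ may be unbounded, so no estimate such as \eqref{eq:rem} can hold down to $t=0$. The interval $[0,t_0]$, which is as short as one likes, only serves to smooth it out.

\smallskip
\noindent{\it 3. Scope.} We use no result of \cite{CGIM}. The only outside tools are the maximum principle and the linear regularity theory recalled in Section \ref{sec:notation}. The second theorem of \cite{CGIM}, on analyticity around the axis, takes a blow-up of this type as a hypothesis. It is a separate matter and is not treated here.

\subsection{Strategy of the proof and organisation of the paper}

Set $\eta=\xi+(1+t)^{-1}$ and $Q=-\eta\,(\log\eta)_{yy}$. Everything follows from the identity
\begin{equation}\label{eq:key}
Q_t+vQ_y-Q_{yy}=-\frac{2Q^2}{\eta}.
\end{equation}
Its right-hand side does not grow with the solution, and the life span is short. So $Q$ and $\eta Q_y$ stay bounded, and $Q$ is almost constant where $\eta$ is large. Solving the equation $Q=\mathrm{const}$ at a fixed time gives the profile $G$. We work in the original variables and never linearise.

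Bounding a second logarithmic derivative through a Riccati type inequality is the idea of Aronson and B\'enilan \cite{AB} and of Li and Yau \cite{LY}. Auxiliary functions of this kind have been used in blow-up problems at least since Friedman and McLeod \cite{FM}, and our bound on $Q_y$ is an instance of Bernstein's method. We have not met \eqref{eq:key} itself in the literature.

Section \ref{sec:notation} fixes notation. Section \ref{sec:formal} derives \eqref{eq:key} and relates it to the profile. Theorem \ref{th:main} is proved in Section \ref{sec:main}. The local Cauchy theory, which is standard, is in Appendix \ref{ap:cauchy}.

\section{Notation}\label{sec:notation}

Function spaces are taken on $[0,\infty)$, and $\langle a\rangle=\sqrt{1+a^2}$. The letter $C$ and the symbol $O(\cdot)$ stand for universal constants unless we say otherwise. Given a solution $\xi$, we write
\[
D=\pa_t+v\pa_y-\pa_{yy},
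\]
so that \eqref{eq:1D} is $D\xi=\xi^2$. Since $v_y=\xi$, we have the rules
\begin{equation}\label{eq:rules}
D(fg)=fDg+gDf-2f_yg_y,\qquad D\Phi(f)=\Phi'(f)Df-\Phi''(f)f_y^2,\qquad D(f_y)=(Df)_y-\xi f_y .
\end{equation}

Let $S(t)$ be the Dirichlet heat semigroup, that is, the convolution of the odd extension with the heat kernel. Let $B(f,g)=fg-(\int_0^yf)\,g_y$. A \emph{solution} on $[0,T)$ is a function $\xi\in C([0,T),L^1)$, with $\sqrt t\,\|\xi_y(t)\|_{L^1}$ bounded on $(0,T']$ for each $T'<T$, such that
\begin{equation}\label{eq:duhamel}
\xi(t)=S(t)\xi_0+\int_0^tS(t-s)B(\xi(s),\xi(s))\,ds .
\end{equation}

We use the weak maximum principle for bounded classical solutions of parabolic inequalities with bounded coefficients. We also use the following form of the $L^p$ and Schauder estimates \cite[Chapters III and IV]{LSU}.

\smallskip
\noindent\textbf{(R)} \emph{Let $f$ be a bounded weak solution, with $f_y\in L^2_{\rm loc}$, of $f_t+bf_y-f_{yy}=h$ on a rectangle $(t_1,t_2)\times(y_1,y_2)$, where $b$ and $h$ are bounded. Then $f$ and $f_y$ are H\"older continuous on $(t_1+\kappa,t_2)\times(y_1+\kappa,y_2-\kappa)$ for $\kappa>0$. Their H\"older norms are bounded in terms of $\kappa$, the size of the rectangle and the sup norms of $f,b,h$. If $b$ and $h$ lie in the parabolic H\"older class of order $k+\gamma$, where $k\in\mathbb N$ and $0<\gamma<1$, then $f$ lies in the class of order $k+2+\gamma$ on the smaller rectangle, with a corresponding bound. Both statements hold up to the side $y=y_1$ if $f$ vanishes there. The first holds up to $t=t_1$ if $f$ is continuous up to that time with smooth initial values.}

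\section{Formal analysis and the main identity}\label{sec:formal}

For $f=\lb^2G((y-y^*)/(\lb\mu))$, a direct computation gives
\[
-f\,(\log f)_{yy}=\frac1{2\mu^2}\qquad\text{on }\{f>0\},
\]
whatever the values of $\lb$ and $y^*$. This expression therefore sees only the parameter that should stay bounded, and not the two that diverge. To apply it to solutions that vanish or change sign, we first add to $\xi$ a positive solution of $c'=-c^2$. We set
\begin{equation}\label{eq:def}
c(t)=\frac1{1+t},\qquad \eta=\xi+c,\qquad p=(\log\eta)_y=\frac{\xi_y}{\eta},\qquad Q=-\eta\,p_y=\frac{\xi_y^2}{\eta}-\xi_{yy}.
\end{equation}

\begin{lemma}\label{lem:id}
A smooth solution satisfies $D\xi_y=\xi\xi_y$ and $D\xi_{yy}=\xi_y^2$. Wherever $\eta>0$, it also satisfies
\begin{equation}\label{eq:id}
DQ=-\frac{2Q^2}{\eta},\qquad DQ_y=-\xi Q_y-\frac{4QQ_y}{\eta}+\frac{2Q^2p}{\eta},\qquad D\frac1\eta=-\frac{\xi-c+2p^2}{\eta}.
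\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{eq:rules} throughout. The first two identities come from differentiating $D\xi=\xi^2$. Next, $D\eta=\xi^2-c^2=(\xi-c)\eta$. This gives the formula for $D(1/\eta)$, as well as $D\log\eta=\xi-c+p^2$. Differentiating the latter twice, with $\xi_y=(\xi+c)p$, we get
\[
Dp=cp+2pp_y,\qquad Dp_y=(c-\xi)p_y+2p_y^2+2pp_{yy}.
\]
Hence
\[
D(\eta p_y)=\eta\,Dp_y+(\xi-c)\eta p_y-2\eta p\,p_{yy}=2\eta p_y^2,
\]
which is the equation for $Q$. One more derivative gives the equation for $Q_y$.
\end{proof}

The term $-\xi Q_y$ in \eqref{eq:id} damps $Q_y$ at the very rate at which $\xi$ grows. We therefore expect $|Q_y|\le C/\xi$. On a plateau of height $\lb^2$ and length of order $\lb$, the variation of $Q$ is then of order $1/\lb$, and this is why $G$ is stable.

\section{Proof of the stable blow-up}\label{sec:main}

The next statement is proved in Appendix \ref{ap:cauchy}.

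\begin{proposition}[Cauchy problem]\label{pr:cauchy}
Each $\xi_0\in L^1$ gives rise to a unique maximal solution, defined on some interval $[0,T)$.
\begin{itemize}
\item[(i)] For each $R>0$ there is $\tau>0$ such that $T>\tau$ when $\|\xi_0\|_{L^1}\le R$. For $0<t\le\tau$, the map $\xi_0\mapsto\xi(t)$ is continuous from this ball into $W^{3,\infty}$.
\item[(ii)] The solution is smooth on $(0,T)\times[0,\infty)$. For $t$ in a compact subset of $(0,T)$, the functions $v$ and $\pa_y^k\xi$, $k\ge0$, are bounded, and $\xi\to0$ uniformly as $y\to\infty$.
\item[(iii)] If $T<\infty$, then $\limsup_{t\uparrow T}\|\xi(t)\|_{L^\infty}=\infty$. If moreover $t_0>0$ and $\xi$ is bounded on $[t_0,T)\times[0,R]$ for every $R$, then so is each of its derivatives.
\end{itemize}
\end{proposition}

\subsection{Admissible solutions}

Until Subsection \ref{subsec:entry} we place the origin of time at a positive time of some solution. Thus (ii) holds on every interval $[0,T']$ with $T'<T$, which justifies our uses of the maximum principle. Evaluating \eqref{eq:1D} at the wall gives
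\begin{equation}\label{eq:wall}
\xi(t,0)=\xi_{yy}(t,0)=0 .
\end{equation}
We write $M(t)=\sup_y\xi(t,y)$.

\begin{definition}\label{def:adm}
Such a solution is \emph{admissible} if the following hold at $t=0$, where $c=1$.
\begin{itemize}
\item[(a)] $\xi\ge-\frac14$ and $|\xi_y|\le\langle\xi\rangle$.
\item[(b)] $Q\le2$ and $Q+\frac1\eta\ge\frac13$ everywhere, and $\eta|Q_y|\le1$ where $\xi\ge1$.
\item[(c)] There is a compact interval $I_0$, with left endpoint at most $10$, such that $\xi\ge9$ on $I_0$ and $\xi\le11$ outside $I_0$.
\end{itemize}
\end{definition}

\begin{proposition}\label{pr:main}
There is a universal $M^*$ such that every admissible solution with $M(0)\ge M^*$ blows up at a time $T\le2/M(0)$, and has on $[0,T)$ all the properties that Theorem \ref{th:main} asserts on $[t_0,T)$.
\end{proposition}

In the next four subsections, $\xi$ is an admissible solution.

\subsection{Pointwise estimates}

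\begin{lemma}\label{lem:bounds}
There is a universal $\delta\in(0,\frac1{10}]$ such that, for $0\le t<\min(T,\delta)$,
\begin{equation}\label{eq:bounds}
\eta\ge\frac12,\qquad |p|+|Q|\le C,\qquad Q+\frac1\eta\ge\frac14,
\end{equation}
\begin{equation}\label{eq:Qy}
\eta|Q_y|\le C\quad\text{where }\eta\ge3 .
\end{equation}
\end{lemma}

\begin{proof}
\step{1}{Bounds on $\eta$ and $p$} Since $D\xi\ge0$, we have $\xi\ge-\frac14$, and so $\eta\ge\frac12$ for $t\le\frac1{10}$. Let $r=\xi_y/\langle\xi\rangle$. The rules \eqref{eq:rules} give $D\langle\xi\rangle=(\xi^3-r^2)/\langle\xi\rangle$. Applying the product rule to $D(r\langle\xi\rangle)=\xi\,r\langle\xi\rangle$, and using \eqref{eq:wall}, we obtain
\[
Dr=\frac{2\xi r}{\langle\xi\rangle}\,r_y+\frac{\xi+r^2}{\langle\xi\rangle^2}\,r,\qquad r_y(t,0)=0 .
\]
As long as $|r|\le2$, the coefficient $(\xi+r^2)/\langle\xi\rangle^2$ is at most $5$, and the maximum principle for the Neumann problem gives $|r|\le e^{5t}$. Since $e^{1/2}<2$, this holds for all $t\le\frac1{10}$. Therefore $|p|\le2\langle\xi\rangle/\eta\le C$.

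\step{2}{Bounds on $Q$} At the wall, \eqref{eq:wall} gives $Q=cp^2\in[0,C]$ and $1/\eta\ge1$. Since $DQ\le0$, it follows that $Q\le C$ everywhere. As long as $Q+1/\eta\ge0$ we also have $Q\ge-2$, and then \eqref{eq:id} and Step 1 give $D(Q+1/\eta)\ge-C$. Hence $Q+1/\eta\ge\frac13-Ct$. For $\delta$ small this remains at least $\frac14$ up to time $\delta$, which proves \eqref{eq:bounds}.

\step{3}{Bound on $Q_y$} We work in the set $\Omega=\{\xi>1\}$ with $g=(\xi-1)Q_y$. By \eqref{eq:rules} and \eqref{eq:id},
\[
Dg=\xi Q_y-\frac{4Q}{\eta}\,g+2Q^2p\,\frac{\xi-1}{\eta}-2\xi_yQ_{yy}.
\]
In $D(g^2)=2gDg-2g_y^2$, the terms containing $Q_{yy}$ are handled with $gQ_{yy}=Q_y(g_y-\xi_yQ_y)$:
\[
-4\xi_y\,gQ_{yy}-2g_y^2=4\xi_y^2Q_y^2-4\xi_yQ_yg_y-2g_y^2\le6\xi_y^2Q_y^2 .
\]
In $\Omega$ we have $|\xi_y|\le C\xi$ and $\xi Q_y=g+Q_y$. With \eqref{eq:bounds}, we conclude that for a universal $C_1$,
\[
D(g^2)\le C_1(1+g^2+Q_y^2),\qquad\text{while}\qquad D(Q^2)=-\frac{4Q^3}{\eta}-2Q_y^2\le C-2Q_y^2 .
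\]
So $W=g^2+C_1Q^2$ satisfies $DW\le C(1+W)$ in $\Omega$. For $t\le T'<T$ the set $\Omega$ is bounded and stays away from the wall. On its parabolic boundary, either $\xi=1$ and $g=0$, or $t=0$ and $|g|\le1$. The maximum principle gives $W\le C$ in $\Omega$. This implies \eqref{eq:Qy}, because $\eta\le3(\xi-1)$ when $\eta\ge3$.
\end{proof}

Let $I(t)=[\alpha(t),\beta(t)]$ be the image of $I_0$ under the flow of $\dot y=v(t,y)$, which is an increasing homeomorphism of $[0,\infty)$. The next lemma shows that $\xi$ can only be large in $I(t)$, where $\log\eta$ is strictly concave.

\begin{lemma}\label{lem:plateau}
After decreasing $\delta$, we have for $0\le t<\min(T,\delta)$
\begin{equation}\label{eq:plateau}
\eta\ge8\ \text{ and }\ Q\ge\frac18\ \text{ on }I(t),\qquad \eta\le15\ \text{ outside }(\alpha(t),\beta(t)),\qquad 0<\alpha(t)\le C .
\end{equation}
\end{lemma}

\begin{proof}
Since $\xi_{yy}=\eta p^2-Q$, the bounds \eqref{eq:bounds} give
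\[
(\pa_t+v\pa_y)\frac1\eta=-\frac{\xi-c+p^2}{\eta}+\frac{Q}{\eta^2}=O(1).
\]
For $\delta$ small, $1/\eta$ therefore changes by at most $\frac1{60}$ along each trajectory. Initially $1/\eta\le\frac1{10}$ on $I_0$ and $1/\eta\ge\frac1{12}$ outside $I_0$. The two bounds on $\eta$ follow, and $Q\ge\frac14-\frac1\eta\ge\frac18$ on $I(t)$. Finally $\dot\alpha=\int_0^\alpha\xi\le15\alpha$ and $0<\alpha(0)\le10$.
\end{proof}

\subsection{Analysis at the maximum}

\begin{lemma}\label{lem:max}
If $M^*$ is large enough and $M(0)\ge M^*$, then $T\le2/M(0)<\delta$. For $t\in[0,T)$, the maximum of $\xi(t)$ is attained at a single point $y^*(t)$, which is interior to $I(t)$. The function $q(t)=Q(t,y^*)=-\xi_{yy}(t,y^*)$ takes values in $[\frac18,C]$, and for some $q_\infty\ge\frac18$,
\begin{equation}\label{eq:Mq}
\frac1{M(t)}=T-t+O\big((T-t)^3\big),\qquad q(t)=q_\infty+O(T-t).
\end{equation}
\end{lemma}

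\begin{proof}
\step{1}{The height} As long as $t<\min(T,\delta)$ and $M(t)>15$, Lemma \ref{lem:plateau} shows that the maximum is attained at a single point $y^*$, interior to $I(t)$, and that $\frac18\le q\le C$. By the implicit function theorem $y^*$ is a smooth function of $t$, and \eqref{eq:1D} gives
\[
M'=M^2-q .
\]
For $M^*$ large, $M$ is thus increasing and $-1\le(1/M)'\le-\frac12$. This forces $\min(T,\delta)\le2/M(0)$. Taking $M^*>2/\delta$, we get $T\le2/M(0)<\delta$. Since $\xi\ge-\frac14$, Proposition \ref{pr:cauchy}(iii) shows that $M\to\infty$ as $t\uparrow T$. Integrating from $t$ to $T$, we first find $\frac12(T-t)\le1/M\le T-t$. Integrating $(1/M)'=-1+O(M^{-2})$ then gives the first formula in \eqref{eq:Mq}.

\step{2}{The curvature} Recall that $|(\log\eta)_y|\le C$ and $\eta(t,0)\le1$. For $M^*$ large, the window $|y-y^*|\le1$ therefore lies in $(0,\infty)$, and $\eta\ge M/C\ge3$ in it. By \eqref{eq:Qy}, $|Q_y|\le C/M$ in the window. Differentiating $\xi_y(t,y^*(t))=0$ in time gives
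\[
q\,\big(\dot y^*-v(t,y^*)\big)=\xi_{yyy}(t,y^*)=-Q_y(t,y^*).
\]
As $|v_y|\le M$, it follows that $|\dot y^*-v|\le CM$ in the window.

Fix a smooth probability density $\phi$ supported in $[-1,1]$, and let $m(t)=\int Q(t,y)\phi(y-y^*)\,dy$. Then $m-q=O(1/M)=O(T-t)$, and by \eqref{eq:key},
\[
m'=\int\Big((\dot y^*-v)Q_y-\frac{2Q^2}{\eta}\Big)\phi(y-y^*)\,dy-\int Q_y\,\phi'(y-y^*)\,dy=O(1).
\]
So $m$ has a limit $q_\infty$ at time $T$, and $q=q_\infty+O(T-t)$.
\end{proof}

From now on $M(0)\ge M^*$. The parameters in \eqref{eq:decomp} are $\lb=\sqrt M$ and $\mu=(2q)^{-1/2}$, so that $1/C\le\mu\le2$. With $\mu_\infty=(2q_\infty)^{-1/2}$, the first two formulas in \eqref{eq:param} follow from \eqref{eq:Mq}.

\subsection{Analysis along the plateau}

We now freeze the time and integrate the equation $-\eta(\log\eta)_{yy}=Q$ in $y$. Let $N=M+c$ be the maximum of $\eta$, and let $\ell=\mu\sqrt N$.

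\begin{lemma}\label{lem:profile}
For every $t\in[0,T)$ we have $\|\tilde\xi(t)\|_{L^\infty}\le C\sqrt M$, and
\begin{equation}\label{eq:left}
2\ell\arcsin\sqrt{\eta/N}=y+O(\log\eta)\qquad\text{for }\alpha\le y\le y^* .
\end{equation}
\end{lemma}

\begin{proof}
\step{1}{The phase is almost linear} On $I=I(t)$ we have $p_y=-Q/\eta\le-1/(8\eta)$, and $p(y^*)=0$. So $|p|$ increases with the distance to $y^*$ on each side. Also \eqref{eq:Qy} gives $|Q_y|\le C|p_y|$, and hence $|Q-q|\le C|p|$ on $I$. We integrate the identity $(p^2)_y=2Q\,(1/\eta)_y$ from $y^*$ to $y$. Between these points $(1/\eta)_y$ has a constant sign and $|p|\le|p(y)|$, so
\begin{equation}\label{eq:first}
p^2=\big(2q+O(|p|)\big)\Big(\frac1\eta-\frac1N\Big)\qquad\text{on }I .
\end{equation}
Define the continuous increasing function $\theta:I\to(-\pi,\pi)$ by $\eta=N\cos^2(\theta/2)$, with $\theta$ of the sign of $y-y^*$. For $y\ne y^*$,
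\[
p=-\theta_y\tan(\theta/2),\qquad \frac1\eta-\frac1N=\frac{\tan^2(\theta/2)}{N}.
\]
Thus \eqref{eq:first} says that $\ell^2\theta_y^2=1+O(|p|)$. Since $\theta_y\ge0$, this implies $|\ell\theta_y-1|\le C|p|$. Recalling that $p=(\log\eta)_y$, we obtain for any $y_1,y_2\in I$ on the same side of $y^*$
\begin{equation}\label{eq:phase}
\big|\ell\big(\theta(y_2)-\theta(y_1)\big)-(y_2-y_1)\big|\le C\Big|\log\frac{\eta(y_2)}{\eta(y_1)}\Big| .
\end{equation}

\step{2}{Integration from the left endpoint} For $y\in[\alpha,y^*]$ we have $\theta+\pi=2\arcsin\sqrt{\eta/N}$. By \eqref{eq:plateau}, $\alpha\le C$ and $8\le\eta(\alpha)\le15$, so $\ell(\theta(\alpha)+\pi)=O(1)$. Taking $y_1=\alpha$ in \eqref{eq:phase} gives \eqref{eq:left}, since $\log\eta\ge\log8$ on $I$.

\step{3}{Integration from the maximum} Let $Z=(y-y^*)/\ell$ and $d=\log(N/\eta)$. Taking $y_1=y^*$ in \eqref{eq:phase} gives $|\theta-Z|\le Cd/\sqrt N$ on $I$. The function $\sqrt G$ is Lipschitz on $\mathbb R$ and $\eta=NG(\theta)$, so $|\sqrt\eta-\sqrt{NG(Z)}|\le Cd$. Using $\sqrt\eta=\sqrt Ne^{-d/2}$ and $0\le d\le\log N$, we get
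\[
|\eta-NG(Z)|\le Cd\,(\sqrt\eta+d)\le C\sqrt N\qquad\text{on }I .
\]
Outside $I$ we have $0<\eta\le15$. There $NG(Z)$ is at most its value at the nearer endpoint of $I$, which we have just bounded by $15+C\sqrt N$. So $|\eta-NG(Z)|\le C\sqrt N$ on the whole half-line.

It remains to replace $\eta$ by $\xi$ and $N$ by $M$. This costs $O(1)$, because $0<c\le1$ and the derivative of $nG\big((y-y^*)/(\mu\sqrt n)\big)$ with respect to $n$ is a value of the bounded function $G(z)-\frac12zG'(z)$.
\end{proof}

\subsection{Analysis on compact sets and end of the proof of Proposition \ref{pr:main}}

\begin{proof}[Proof of Proposition \ref{pr:main}]
The blow-up and the laws for $\lb$ and $\mu$ were obtained in Lemma \ref{lem:max}. Lemma \ref{lem:profile} and \eqref{eq:Mq} give the first inequality in \eqref{eq:rem}. The second holds for $M^*$ large, since $T-t\le2/M^*$. At $y=y^*$, formula \eqref{eq:left} reads $y^*=\pi\ell+O(\log N)$. By \eqref{eq:Mq}, $\ell=\mu_\infty(T-t)^{-1/2}+O(1)$, and the law for $y^*$ follows.

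From $|p|\le C$ and $\eta(t,0)\le1$ we get $\eta\le e^{Cy}$ on $[0,T)\times[0,\infty)$. By Proposition \ref{pr:cauchy}(iii), all derivatives of $\xi$ are bounded on $[0,T)\times[0,R]$ for every $R$. In particular $\xi_t$ is, so the limit $\xi^*$ exists. Let $\eta^*=\xi^*+c(T)$.

Fix $y\ge\sup_t\alpha(t)$, which is finite by \eqref{eq:plateau}. Since $y^*\to\infty$, formula \eqref{eq:left} applies at $y$ for $t$ close to $T$. Letting $t\uparrow T$, so that $N\to\infty$ and $\ell/\sqrt N\to\mu_\infty$, we find
\[
2\mu_\infty\sqrt{\eta^*(y)}=y+O(\log\eta^*(y)),\qquad \eta^*(y)\ge8 .
\]
Hence $\eta^*(y)\to\infty$ as $y\to\infty$, and then $2\mu_\infty\sqrt{\eta^*}=y+O(\log y)$. Squaring gives \eqref{eq:final}.
\end{proof}

\subsection{The initial layer and the proof of Theorem \ref{th:main}}\label{subsec:entry}

We return to the original origin of time. It remains to check Definition \ref{def:adm} at time $t_0$. Some care is needed because the second derivative of the profile has a jump at $2\pi\lb_0$ and does not vanish at the wall.

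\begin{lemma}\label{lem:entry}
Let $\lb_0\ge4$. For every small enough $t_0>0$ there is $\epsilon>0$ such that, for all data \eqref{eq:datum}, the solution $\xi(t_0+\cdot)$ is admissible and $\sup\xi(t_0)\ge\lb_0^2-1$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\lb_0$, and $\eta,p,Q$ are computed with $c=1$. Let $L=\lb_0^2$, let $\bar\xi_0=L\sin^2(y/(2\lb_0))\mathbf 1_{y\le2\pi\lb_0}$ be the unperturbed datum, and let $\bar\xi$ be its solution. We have
\begin{equation}\label{eq:bar}
(\bar\xi_0')^2=\bar\xi_0\Big(1-\frac{\bar\xi_0}{L}\Big),\qquad \bar\xi_0''=\Big(\frac12-\frac{\bar\xi_0}{L}\Big)\mathbf 1_{y<2\pi\lb_0}.
\end{equation}

\step{1}{The unperturbed solution for small times} Let $E$ and $F$ be the subspaces of $W^{1,1}\cap W^{2,\infty}$ and of $L^1\cap W^{1,\infty}$ formed by the functions vanishing at $0$. The map $B$ is bounded from $E\times E$ to $F$. For $t\le1$, the operator $S(t)$ is uniformly bounded on $E$, and maps $F$ to $E$ with norm $O(t^{-1/2})$. Since $\bar\xi_0\in E$, equation \eqref{eq:duhamel} can be solved for a short time by contraction in the bounded $E$-valued functions. By uniqueness this solution is $\bar\xi$, and so
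\[
\|\bar\xi(t)-S(t)\bar\xi_0\|_{W^{2,\infty}}=O(\sqrt t).
\]
The second derivative of the odd extension of $\bar\xi_0$ is bounded by $\frac12$ in modulus. On $[-1,\infty)$ it lies below the uniformly continuous function $\frac12-\bar\xi_0(|y|)/L$. Therefore, uniformly in $y\ge0$ as $t\to0$,
\begin{equation}\label{eq:layer}
\bar\xi=\bar\xi_0+o(1),\qquad \bar\xi_y=\bar\xi_0'+o(1),\qquad -\frac12-o(1)\le\bar\xi_{yy}\le\frac12-\frac{\bar\xi_0}{L}+o(1).
\end{equation}
Moreover, $\bar\xi_{yy}$ solves $D\bar\xi_{yy}=\bar\xi_y^2$ and takes smooth initial values continuously on $(0,2\pi\lb_0)$. By (R), $\bar\xi(t)\to\bar\xi_0$ in $C^3$ on the compact interval $J=\{\bar\xi_0\ge\frac12\}$.

\step{2}{The inequalities for $\bar\xi(t)$} By \eqref{eq:bar} we have $(\bar\xi_0')^2\le\bar\xi_0\le\frac12\langle\bar\xi_0\rangle^2$. So \eqref{eq:layer} gives (a), with room to spare, for small $t$. It also gives (c) with $I_0=\{\bar\xi_0\ge10\}$, whose left endpoint is $2\lb_0\arcsin(\sqrt{10}/\lb_0)\le\pi\sqrt{10}<10$.

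For (b), note that $(\bar\xi_0')^2+1\ge(\bar\xi_0+1)(1-\bar\xi_0/L)$. Hence by \eqref{eq:layer},
\[
Q\le\frac32+o(1),\qquad Q+\frac1\eta=\frac{\bar\xi_y^2+1}{\bar\xi+1}-\bar\xi_{yy}\ge\frac12-o(1).
\]
On $J$ and at $t=0$, formulas \eqref{eq:bar} give
\[
Q=\frac12+\frac1L-\frac{1+1/L}{\eta},\qquad \eta|Q_y|=\Big(1+\frac1L\Big)|p|\le\frac34,
\]
since $|p|\le\sqrt{\bar\xi_0}/(1+\bar\xi_0)\le\frac12$. By the $C^3$ convergence, $\eta|Q_y|\le\frac34+o(1)$ on $J$ as $t\to0$. Finally, $J$ contains $\{f\ge1\}$ for any $f$ with $\|f-\bar\xi_0\|_{L^\infty}\le\frac12$.

\step{3}{The perturbation} For each small $t_0$, Step 2 shows that (a), (b), (c) and the bound $\sup\xi\ge L-1$ hold on a neighbourhood of $\bar\xi(t_0)$ in $W^{3,\infty}$. By Proposition \ref{pr:cauchy}(i), $\xi(t_0)$ lies in this neighbourhood when $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $\lb_0^*\ge4$ with $(\lb_0^*)^2\ge M^*+1$. Take $t_0\le\lb_0^{-2}$ and $\epsilon$ as in Lemma \ref{lem:entry}, and apply Proposition \ref{pr:main} to $\xi(t_0+\cdot)$. The blow-up time satisfies $t_0<T\le t_0+2/(\lb_0^2-1)\le4\lb_0^{-2}$.
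\end{proof}

\appendix

\section{The Cauchy problem}\label{ap:cauchy}

\begin{proof}[Proof of Proposition \ref{pr:cauchy}]
\step{1}{Existence and uniqueness} We follow the classical scheme of Weissler \cite{W}. Since $\|g\|_{L^\infty}\le\|g_y\|_{L^1}$ on $W^{1,1}$, we have
\[
\|B(f,g)\|_{L^1}\le2\|f\|_{L^1}\|g_y\|_{L^1},\qquad \|S(t)f\|_{L^1}+\sqrt t\,\|\pa_yS(t)f\|_{L^1}\le C\|f\|_{L^1}.
\]
In the norm $\sup_{0<t\le\tau}\big(\|f(t)\|_{L^1}+\sqrt t\,\|f_y(t)\|_{L^1}\big)$, the bilinear term of \eqref{eq:duhamel} therefore has norm at most $C\sqrt\tau$. The contraction principle gives existence on $[0,\tau]$ for $\|\xi_0\|_{L^1}\le R$ and $\tau=\tau(R)$, with a solution of norm at most $CR$ that depends on $\xi_0$ in a Lipschitz way. The same bound on short intervals gives uniqueness, and hence a maximal solution.

\step{2}{Regularity} On compact subintervals of $(0,T)$, the functions $\xi$ and $v$ are bounded. Also $\xi_y$ is bounded in $L^2$, by \eqref{eq:duhamel} and the bound $\|\pa_yS(t)\|_{L^1\to L^2}\le Ct^{-3/4}$. So (R) applies to $D\xi=\xi^2$.

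On a rectangle with one side on the wall, each sup norm or parabolic H\"older norm of $v$ is controlled by the same norm of $\xi$. Iterating (R) thus bounds all derivatives of $\xi$ on a smaller such rectangle, in terms of the sup norm of $\xi$ on the larger one. This proves smoothness and the second claim of (iii).

Away from the wall, \eqref{eq:rules} shows that $D\pa_y^k\xi$ is a polynomial in $\xi,\dots,\pa_y^k\xi$. The first part of (R), on rectangles of fixed size, then bounds each $\pa_y^{k+1}\xi$ inductively and uniformly in $y$. Over a compact time interval the functions $\xi(t)$ form a compact set of $L^1$ and are uniformly Lipschitz, so they tend to $0$ uniformly as $y\to\infty$. This proves (ii).

For $0<t\le\tau(R)$, the same argument bounds $\|\xi(t)\|_{W^{4,\infty}}$ in terms of $t$ and $R$ alone. Then (i) follows from Step 1 and the interpolation inequality $\|f\|_{W^{3,\infty}}\le C\|f\|_{L^1}^{1/5}\|f\|_{W^{4,\infty}}^{4/5}$.

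\step{3}{Continuation} We multiply \eqref{eq:1D} by a smooth nondecreasing odd approximation of $\operatorname{sign}\xi$, integrate by parts and pass to the limit. This gives
\[
\frac{d}{dt}\|\xi\|_{L^1}\le2\int_0^\infty\xi|\xi|\,dy\le2\|\xi\|_{L^\infty}\|\xi\|_{L^1}.
\]
If $T<\infty$ and $\xi$ stayed bounded near $T$, its $L^1$ norm would stay bounded too, and Step 1 would extend the solution beyond $T$. This proves the first claim of (iii).
\end{proof}

\end{document}
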